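# The Peirce decomposition of generalized Jordan triple systems: the exact range of characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kantor and Kamiya constructed a Peirce decomposition for generalized Jordan triple systems of second order in characteristic $\ne 2,3,5$. Kantor and Rowen extended it to any finite order $l$. We prove a simultaneous version for any number of orthogonal tripotents and determine the odd characteristics $p$ in which it holds. It holds for all systems exactly when $p>2l+1$, and for all simple systems, of any dimension, exactly when $p\ge\max(5,2l+1)$. The boundary case rests on a new theorem about exponentials in graded Lie algebras. In particular, every simple 5-graded Lie algebra of characteristic 5 is algebraic.

## 1. Known results and new results

Let $k$ be a commutative ring containing $1/2$, and let $l\ge1$. Let $\mathfrak g=\bigoplus_{|i|\le l}\mathfrak g_i$ be a $\mathbb Z$-graded Lie algebra with an automorphism $\tau$ such that $\tau^2=1$ and $\tau\mathfrak g_i=\mathfrak g_{-i}$. Then $U=\mathfrak g_1$, with the product
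$$(xyz)=[[x,\tau y],z],$$
is a *generalized Jordan triple system of order at most $l$*, or briefly a *system*. For $l=2$ and $1/6\in k$ these are exactly the second-order systems of [KK], also called Kantor triple systems; see [K, AF].

A submodule $I$ is an *ideal* if $(IUU)+(UIU)+(UUI)\subseteq I$. The system is *simple* if its product is nonzero and its only ideals are $0$ and $U$. We make no finiteness assumptions.

For a *tripotent* $e=(eee)$, put
$$Lx=(eex),\qquad Rx=(xee),\qquad Qx=(exe).$$
Tripotents $e_1,\dots,e_n$, with operators $L_r,R_r,Q_r$, are *orthogonal* if $L_re_s=R_re_s=0$ for $r\neq s$. For $\mathbf i,\mathbf j\in\mathbb Z_{\ge0}^n$, define
$$U^{\mathbf i,\mathbf j}=\Big\{x\in U:\ L_rx=\tfrac{i_r-j_r}{2}\,x,\quad R_rx=\tfrac{i_r(j_r+1)}{2}\,x\ \text{ for all }r\Big\}.$$
Write $|\mathbf i|=\sum i_r$, and let $\varepsilon_r$ be the $r$-th unit vector.

We say that **the Peirce theorem holds for $U$** if every finite orthogonal family of tripotents has the following two properties.

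* **(P1)** $U=\bigoplus U^{\mathbf i,\mathbf j}$, summed over $|\mathbf i|\le l+1$ and $|\mathbf j|\le l-1$. There are $\binom{n+l+1}{n}\binom{n+l-1}{n}$ summands.
* **(P2)** $Q_r$ kills $U^{\mathbf i,\mathbf j}$ if $i_r\le1$. Otherwise it maps $U^{\mathbf i,\mathbf j}$ bijectively onto $U^{\mathbf j+2\varepsilon_r,\ \mathbf i-2\varepsilon_r}$, and $Q_r^2=\binom{i_r}2\binom{j_r+2}2$ on $U^{\mathbf i,\mathbf j}$.

### Previous results

For $n=1$ and $l=2$, the eight eigenvalue pairs of $(L,R)$ are
$$(0,0),\ (\tfrac12,\tfrac12),\ (1,1),\ (\tfrac32,\tfrac32),\ (-\tfrac12,0),\ (0,1),\ (\tfrac12,2),\ (1,3).$$
By (P2), the components $(1,1)$ and $(1,3)$ split further under $Q$. This is the ten-term decomposition of Kantor and Kamiya [KK, Theorem 1.3], proved over fields of characteristic $\ne2,3,5$.

Kantor and Rowen [KR] obtained the $l^2+2l$ components for one tripotent and any finite order $l$. I have not been able to check the precise hypothesis on the field in [KR]. I therefore regard the whole case of one tripotent over a field of characteristic $0$ or $p>2l+1$ as known. For $l=1$, (P1) is the classical joint Peirce decomposition of Jordan theory [L].

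A 5-graded Lie algebra (the case $l=2$) is called *algebraic* if $\sum_{s\le4}(\operatorname{ad}y)^s/s!$ is an automorphism for every homogeneous $y$ of nonzero degree. This is automatic in characteristic $\neq2,3,5$. In characteristic 5, Boelaert, De Medts and Stavrova [BDS] proved it for the Lie algebras of finite-dimensional structurable division algebras. Stavrova [S] then proved it for all finite-dimensional central simple 5-graded Lie algebras, using the Block–Wilson–Premet–Strade classification.

### New results

**Theorem 1.** Consider systems of order at most $l$.

**(a)** If $(2l+1)!$ is invertible in $k$, the Peirce theorem holds for every system. For each $n$ there is a system in which all summands of (P1) are nonzero.

**(b)** If $k$ is a field of characteristic $p=2l+1\ge5$, the Peirce theorem holds for every simple system.

**(c)** These bounds are sharp. Over an algebraically closed field of odd characteristic $p$, the Peirce theorem holds for all systems if and only if $p>2l+1$. It holds for all simple systems if and only if $p\ge\max(5,2l+1)$.

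**(d)** If $k$ is a field of characteristic $2l+1$, every tripotent of every system gives
$$U=\ker\Big(R-lL-\tbinom l2\Big)\ \oplus\bigoplus_{0\le i\le l,\ 0\le j\le l-2}U^{i,j}.$$

So the Kantor–Kamiya decomposition is false in characteristic 5, but true there for all simple systems. In characteristic 3 it fails even for simple systems.

Part (b) is the main point. It follows from the next theorem.

**Theorem 2.** Let $k$ be a field of characteristic $p=2l+1\ge5$. Let $\mathfrak g=\bigoplus_{|i|\le l}\mathfrak g_i$ be a graded-simple Lie algebra of any dimension, generated by $\mathfrak g_1\oplus\mathfrak g_{-1}$. Then $\sum_{s<p}(\operatorname{ad}y)^s/s!$ is an automorphism for every homogeneous $y$ of nonzero degree.

**Corollary 3.** Every simple 5-graded Lie algebra of characteristic 5 is algebraic.

This removes both finite dimensionality and the use of the classification from Stavrova's algebraicity theorem.

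## 2. Reduction to two identities

A tripotent $e$ gives an $\mathfrak{sl}_2$-triple $e$, $f=2\tau e$, $h=[e,f]$. Write $E,F,H$ for their adjoint operators. On $U$ we have
$$H=2L,\qquad EF=2R,\qquad Q=-E^2\tau .$$

**Lemma 4.** Suppose $(2l)!$ is invertible in $k$. Let $M=\bigoplus_{|d|\le l}M_d$ be an $\mathfrak{sl}_2$-module on which $E,H,F$ have degrees $1,0,-1$. Assume
$$F^{2l}(H-2l)M_l=0,\qquad E^{2l}(H+2l)M_{-l}=0.\tag{$*$}$$
Put $M_d^{ij}=\{v\in M_d: Hv=(i-j)v,\ EFv=i(j+1)v\}$. Then
$$M_d=\bigoplus_{0\le i\le l+d,\ 0\le j\le l-d}M_d^{ij}.$$
The operator $F$ kills $M_d^{0j}$, and for $i>0$ it maps $M_d^{ij}$ bijectively onto $M_{d-1}^{i-1,j+1}$. The operator $E$ kills $M_d^{i0}$, and for $j>0$ it maps $M_d^{ij}$ bijectively onto $M_{d+1}^{i+1,j-1}$.

Condition $(*)$ is automatic if $2l+1$ is invertible.

*Proof.* We use $[E,F^s]=sF^{s-1}(H-s+1)$. Taking $s=2l+1$, and using the symmetric formula for $[F,E^s]$, gives the last assertion.

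*The sum is direct.* Modulo a prime $q>2l$, the pair $(i-j,\ i(j+1))$ determines the unordered pair $\{i,-j-1\}$. These two integers lie in $[d-l-1,\ d+l]$. Distinct integers in this interval can be congruent modulo $q$ only if they are its endpoints. It follows that $(i,j)$ is determined. Hence any two labels are separated by an integral combination of $H$ and $EF$ whose two eigenvalues differ by a unit of $k$. Lagrange interpolation gives directness, with projections that are polynomials in $H$ and $EF$.

*The kernel of $FE$.* Let $N_d=\ker(FE|_{M_d})$. It is $H$-stable, and
$$EF^sv=sF^{s-1}(H-s+1)v\qquad(v\in N_d,\ s\ge1).\tag{1}$$
Put $r=l+d$. Then $F^r(H-r)N_d=0$. For $d=l$ this is $(*)$. For $d<l$ it follows from (1) and $F^{r+1}M_d=0$. Applying $E$ repeatedly gives
$$F^s\prod_{m=s}^r(H-m)\,N_d=0\qquad(0\le s\le r).$$
Therefore $N_d=\bigoplus_{m=0}^rN_{d,m}$, where $H=m$ and $F^{m+1}=0$ on $N_{d,m}$. By (1), $E^mF^m=(m!)^2$ on $N_{d,m}$, and
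$$F^jN_{d+j,\,i+j}\subseteq M_d^{ij}.\tag{2}$$

*The sum is $M_d$.* We show by descending induction on $d$ that $M_d=\sum_jF^jN_{d+j}$. This is clear for $d=l$. If it holds for $d+1$, then $M_{d+1}=EFM_{d+1}+\ker(F|_{M_{d+1}})$. So for $v\in M_d$ there is $v'\in M_{d+1}$ with $F(Ev-EFv')=0$, that is, $v-Fv'\in N_d$. This proves the decomposition and shows that (2) is an equality.

*$E$ kills $N_d$.* This is clear for $d=l$. Let $d<l$, $v\in N_{d,m}$ and $u=Ev$. Since $Fu=0$, we have $u\in\bigoplus_{j<l-d}M_{d+1}^{0j}$. Comparing eigenvalues of $H$ shows that the $j$-th component of $u$ is killed by $m+j+2$. This integer is a unit except possibly when $m=l+d$ and $j=l-d-1$. In that case $u\in M_{d+1}^{0j}$ and
$$(m!)^2E^ju=E^{2l}F^mv=0.$$
The last equality follows from $(*)$, because $H+2l$ acts on $F^mv\in M_{-l}$ as the unit $l-d$. Since $E^j$ is injective on $M_{d+1}^{0j}=F^jN_{d+1+j,\,j}$, we get $u=0$.

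The remaining assertions follow from (1) and equality in (2). ∎

**Proposition 5.** Suppose $(2l)!$ is invertible and $(*)$ holds on $M=\mathfrak g$ for every tripotent. Then the Peirce theorem holds for $U$.

*Proof.* Let $e_1,\dots,e_n$ be orthogonal. For $r\ne s$, the element $e_s$ has label $(0,0)$ relative to $e_r$. By Lemma 4 it commutes with $e_r$ and $f_r$. Applying $\tau$, so does $f_s$. The $n$ actions of $\mathfrak{sl}_2$ therefore commute, and their decompositions of $U$ have a common refinement into spaces $U^{\mathbf i,\mathbf j}$.

On such a space, both $\prod_rE_r^{i_r}F_r^{i_r}$ and $\prod_rF_r^{j_r}E_r^{j_r}$ act as units of $k$. So $U^{\mathbf i,\mathbf j}$ embeds in $\mathfrak g_{1-|\mathbf i|}$ and in $\mathfrak g_{1+|\mathbf j|}$. This gives the bounds in (P1).

The map $\tau$ interchanges the labels $\mathbf i$ and $\mathbf j$. Hence $Q_r=-E_r^2\tau$ changes labels as stated in (P2). Finally,
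$$Q_r^2=\tfrac14E_r^2F_r^2=\tfrac14\,i_r(i_r-1)(j_r+1)(j_r+2)$$
on $U^{\mathbf i,\mathbf j}$, and this is a unit when $i_r\ge2$. ∎

## 3. The squaring cocycle

In §§3–5, $k$ and $\mathfrak g$ are as in Theorem 2. We write $X=\operatorname{ad}x$, $W=\operatorname{ad}w$, and so on.

Since $\mathfrak g_{\pm1}$ generate $\mathfrak g$, we have $\mathfrak g_2=[\mathfrak g_1,\mathfrak g_1]$. Also, a homogeneous $\mathfrak g_0$-submodule $P$ with $[\mathfrak g_1,P]=0$ generates the ideal $\sum_s(\operatorname{ad}\mathfrak g_{-1})^sP$. Consequently, if $\mathfrak g_l\neq0$, then
$$\mathfrak g_l\text{ is an irreducible }\mathfrak g_0\text{-module},\qquad \mathfrak g_1=(\operatorname{ad}\mathfrak g_{-1})^{l-1}\mathfrak g_l.\tag{3}$$
The same statements hold with the grading reversed.

A *cocycle* is an alternating bilinear map $\omega:\mathfrak g\times\mathfrak g\to\mathfrak g$ with
$$\sum_{\rm cyclic}\big([a,\omega(b,c)]+\omega(a,[b,c])\big)=0.\tag{4}$$
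The *coboundaries* are the cocycles $\delta\theta(a,b)=\theta[a,b]-[\theta a,b]-[a,\theta b]$, where $\theta$ is linear. We use Gerstenhaber's squaring operation [G]:
$$\operatorname{Sq}(x)(a,b)=\sum_{i=1}^{p-1}\frac1p\binom pi\,[X^ia,X^{p-i}b].$$
Our goal is the following.

**Proposition 6.** $\operatorname{Sq}(y)=0$ for all $y\in\mathfrak g_{\pm1}$.

Put $K_{\pm1}=\{y\in\mathfrak g_{\pm1}:\operatorname{Sq}(y)=0\}$. Let $S$ be the subalgebra generated by the $\mathfrak g_i$ with $|i|\ge2$.

**Lemma 7.**

1. $\operatorname{Sq}(x)$ is a cocycle, and $\operatorname{Sq}$ is additive modulo coboundaries.
2. $K_{\pm1}$ are subspaces. If $x=\sum x_i$ is the homogeneous decomposition of an element of $\mathfrak g$ or of $\mathfrak g\otimes k[t]$, then the component of degree $p$ of $\operatorname{Sq}(x)$ is $\operatorname{Sq}(x_1)$.
3. For $x\in\mathfrak g_i$ with $|i|\ge2$, the map $\exp X$ is an automorphism.
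4. $S\cap\mathfrak g_{\pm1}\subseteq K_{\pm1}$.

*Proof.* (1) Work in a free Lie ring over $\mathbb Z$, which is torsion-free. Leibniz's rule gives $\delta(X^p)=p\operatorname{Sq}(x)$, so $\operatorname{Sq}(x)$ satisfies (4). Jacobson's formula gives
$$(X+Y)^p=X^p+Y^p+\operatorname{ad}\Lambda(x,y)+p\,\theta(X,Y),$$
with an integral Lie polynomial $\Lambda$ and an integral associative polynomial $\theta$. Applying $\delta$ and dividing by $p$ yields
$$\operatorname{Sq}(x+y)-\operatorname{Sq}(x)-\operatorname{Sq}(y)=\delta(\theta(X,Y)).$$
These identities then hold in every Lie ring.

(2) The homogeneous components of a linear map $\mathfrak g\to\mathfrak g$ have degrees in $[-2l,2l]$. So coboundaries have no component of degree $\pm p$. The same holds over $k[t]$. Now use (1), the fact that $\operatorname{Sq}(x_i)$ has degree $pi$, and $\operatorname{Sq}(\lambda x)=\lambda^p\operatorname{Sq}(x)$.

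(3) Here $X^{l+1}=0$ and $2l<p$, so the usual proof by Leibniz's rule applies.

(4) Let $\mathfrak k$ be the set of $u$ for which $\operatorname{Sq}(u)$ is a coboundary. It is a subspace stable under automorphisms. It is graded, by (1), because homogeneous components of coboundaries are coboundaries. By the proof of (2), $\mathfrak k\cap\mathfrak g_{\pm1}=K_{\pm1}$.

Let $x\in\mathfrak g_i$ with $|i|\ge2$. Then $\operatorname{Sq}(x)=0$, since $2p>3l$, so $x\in\mathfrak k$. If $u\in\mathfrak k$ is homogeneous, then $[x,u]$ is a homogeneous component of $(\exp X)u$, so it lies in $\mathfrak k$. Hence $S\subseteq\mathfrak k$. ∎

**Lemma 8.** Let $\omega\ne0$ be a cocycle of degree $-p$. Then $\omega$ is $\mathfrak g_0$-equivariant, its values on $\mathfrak g_1\times\mathfrak g_l$ span $\mathfrak g_{-l}\ne0$, and no nonzero $x\in\mathfrak g_l$ satisfies $\omega(\mathfrak g_1,x)=0$. The same holds with all degrees reversed.

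*Proof.* For degree reasons $\omega(\mathfrak g_i,\mathfrak g)=0$ for $i\le0$. So (4) gives equivariance. By (4), the set $\{a:\omega(a,\mathfrak g)=0\}$ is a subalgebra. It contains $\mathfrak g_{-1}$, so it cannot contain $\mathfrak g_1$. Again for degree reasons, $\omega(\mathfrak g_1,\mathfrak g_l)\ne0$. The rest follows from the irreducibility of $\mathfrak g_{\pm l}$. ∎

In particular, Proposition 6 holds if $\mathfrak g_l$ or $\mathfrak g_{-l}$ is zero. We now assume that both are nonzero.

## 4. Proof of Proposition 6 for $l\ge3$

**Case 1: $[[\mathfrak g_l,\mathfrak g_{-l}],\mathfrak g_l]\ne0$, or the same holds with signs reversed.** By symmetry, assume the first. By (3), this space is $\mathfrak g_l$. Consider the standard filtration attached to a subalgebra:
$$S_{-1}=\mathfrak g,\qquad S_0=S,\qquad S_{m+1}=\{s\in S_m:[s,\mathfrak g]\subseteq S_m\}\quad(m\ge0).$$
The Jacobi identity and induction on $m+m'$ give $[S_m,S_{m'}]\subseteq S_{m+m'}$ for $m,m'\ge0$. The intersection of the $S_m$ is a graded ideal of $\mathfrak g$.

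Since $l\ge3$, we have $\mathfrak g_{\pm l}\subseteq S_1$. From $\mathfrak g_l=[[\mathfrak g_l,\mathfrak g_{-l}],\mathfrak g_l]$ it follows that $\mathfrak g_l\subseteq S_m$ for all $m$. Graded simplicity gives $S=\mathfrak g$, and Lemma 7(4) finishes this case.

**Case 2: both spaces are zero.** Then $C^2=0$ for every $c\in\mathfrak g_l$. Fix such a $c$, let $w\in\mathfrak g_{-1}$, and put
$$c(t)=\sum_{s<p}\frac{t^s}{s!}W^sc,\qquad \Phi(t)=\sum_{s<p}\frac{t^s}{s!}W^s .$$
Modulo $t^p$ we have $\operatorname{ad}c(t)\equiv\Phi(t)\,C\,\Phi(-t)$ and $\Phi(-t)\Phi(t)\equiv1$. So $t^p$ divides $(\operatorname{ad}c(t))^2$. Because
$$\lfloor i/2\rfloor+\lfloor(p-i)/2\rfloor=l,$$
every term of $\operatorname{Sq}(c(t))$ is divisible by $t^{pl}$.

By Lemma 7(2), however, the component of degree $p$ of $\operatorname{Sq}(c(t))$ is
$$t^{p(l-1)}\operatorname{Sq}\big(W^{l-1}c/(l-1)!\big).$$
It must therefore vanish. Thus $W^{l-1}c\in K_1$.

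Next let $w_1,\dots,w_{l-1}\in\mathfrak g_{-1}$. We claim that $W_1\cdots W_{l-1}c$ is symmetric in the $w_i$ modulo $K_1$. Exchanging two neighbouring factors introduces a term with a factor from $\operatorname{ad}\mathfrak g_{-2}$. Commuting that factor to the left places this term in $\sum_{j\ge2}[\mathfrak g_{-j},\mathfrak g_{j+1}]$, which lies in $K_1$ by Lemma 7(4).

Since $(l-1)!$ is invertible, polarization now gives $W_1\cdots W_{l-1}c\in K_1$. By (3), $K_1=\mathfrak g_1$. Symmetrically, $K_{-1}=\mathfrak g_{-1}$. ∎

## 5. Proof of Proposition 6 for $l=2$, $p=5$

Suppose the proposition fails. After reversing the grading if necessary, $K_1\ne\mathfrak g_1$. We shall show that $\mathfrak g_1$ is then free of rank one over a commutative algebra, and that this forces characteristic 3.

We may assume that $k$ is algebraically closed and $|k|>\dim\mathfrak g$. To see this, extend scalars to such a field. The extended algebra is generated as an ideal by any nonzero homogeneous element of $\mathfrak g$. By Zorn's lemma it has a graded-simple quotient. The algebra $\mathfrak g$ embeds in this quotient, which is therefore still a counterexample.

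### Step 1. Invertible elements

Let $x\in\mathfrak g_2$, $w\in\mathfrak g_{-1}$ and $\sigma=\exp X$. Then $\sigma w=w+[x,w]$, and
$$\operatorname{Sq}(\sigma w)(u,v)=\sigma\operatorname{Sq}(w)(\sigma^{-1}u,\sigma^{-1}v).$$
Take $u\in\mathfrak g_{-1}$ and $v\in\mathfrak g_{-2}$, and compare components in $\mathfrak g_2$. The cocycle $\operatorname{Sq}(w)$ vanishes on pairs of total degree at most 2. So Lemma 7(2) gives
$$\operatorname{Sq}([x,w])(u,v)=-\tfrac14X^2\operatorname{Sq}(w)(Xu,X^2v).\tag{5}$$

Call $x\in\mathfrak g_2$ *regular* if $[x,\mathfrak g_{-1}]\not\subseteq K_1$. Regular elements exist, since $\mathfrak g_1=[\mathfrak g_2,\mathfrak g_{-1}]$. Let $x$ be regular, and choose $w$ with $\operatorname{Sq}([x,w])\neq0$. Lemma 8 and (5) show that
$$X^2:\mathfrak g_{-2}\to\mathfrak g_2\quad\text{is bijective}.$$
They also show that $\operatorname{Sq}(w)\ne0$. We fix one such nonzero cocycle $\omega=\operatorname{Sq}(w)$, of degree $-5$.

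Define the *partner* $z\in\mathfrak g_{-2}$ of a regular $x$ by $X^2z=-2x$. Every $x'\in\mathfrak g_2$ has the form $X^2v$ with $v\in\mathfrak g_{-2}$, and then $X'=-2XVX$ on $\mathfrak g_{-1}$. Hence $\mathfrak g_1=X\mathfrak g_{-1}$. Taking $v=z$ gives $XZX=X$ on $\mathfrak g_{-1}$. It follows that
$$XZ=1\ \text{ on }\mathfrak g_1,\qquad X'ZX=X'\ \text{ on }\mathfrak g_{-1}\quad(x'\in\mathfrak g_2).\tag{6}$$

### Step 2. Coordinates

Fix a regular $x_0$ with partner $z_0$. For $x\in\mathfrak g_2$ and $z\in\mathfrak g_{-2}$, define operators on $\mathfrak g_1$ by
$$\hat x=XZ_0,\qquad \check z=X_0Z .$$
Let $J=\{\hat x:x\in\mathfrak g_2\}$. It contains $\hat x_0=1$.

If $\hat x=0$, then $[x,\mathfrak g_{-1}]=0$ by (6), so $x$ is central and hence zero. We may thus identify $\mathfrak g_2$ with $J$. Since $\widehat{X_0^2z}=-2\check z$, the map $z\mapsto\check z$ is a bijection $\mathfrak g_{-2}\to J$. If $x$ is regular with partner $z$, then (6), applied to both $x$ and $x_0$, gives $\hat x\check z=\check z\hat x=1$.

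We record the action of $\mathfrak g_0$.

* **(A)** The element $[x,z_0]$ acts on $\mathfrak g_1$ as $\hat x$, and on $\mathfrak g_{-1}$ as $-Z_0X$. Hence it acts on $J$ by $b\mapsto\hat xb+b\hat x$.
* **(B)** If $d\in\mathfrak g_0$ kills $x_0$, then $D$ commutes with the bijection $X_0^2:\mathfrak g_{-2}\to\mathfrak g_2$. So $d$ kills $z_0$, and it acts on $J$ by $b\mapsto[D,b]$.
* **(C)** Every $d\in\mathfrak g_0$ is the sum of $[\tfrac12[d,x_0],z_0]$ and an element killing $x_0$.

### Step 3. A character

Let $A$ be the associative algebra of operators on $\mathfrak g_1$ generated by $J$, and let $a=\hat x\in J$. By Amitsur's cardinality argument, some $a-\lambda$ with $\lambda\in k$ is not invertible. Indeed, otherwise $\mathfrak g_1$ would be a vector space over $k(t)$, and so would have dimension at least $|k|$ over $k$.

For this $\lambda$, the element $x-\lambda x_0$ is not regular, so $(a-\lambda)\mathfrak g_1\subseteq K_1$. Thus $A$ preserves $K_1$ and acts by scalars on $\mathfrak g_1/K_1\neq0$. This defines a unital homomorphism $\chi:A\to k$. If $\chi(\hat x)\neq0$, then $x$ is regular. Hence
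$$a\in J,\ \chi(a)\ne0\quad\Longrightarrow\quad a\text{ has an inverse in }J.\tag{7}$$

### Step 4. Consequences of the cocycle identity

For $y_1,y_2,y_3\in\mathfrak g_1$, put
$$T(y_1,y_2,y_3)=\check z\in J,\qquad\text{where } z=\omega(y_1,[y_2,y_3]).$$
The map $T$ is skew in its last two arguments. By Lemma 8 its values span $J$. Apply (4) to the triple $(y_1,y_2,y_3)$ and to the triple $(y,y',[y,y'])$. This gives
$$\sum_{\rm cyclic}T(y_1,y_2,y_3)=0,\tag{8}$$
$$T(y,y,y')\,y'=T(y',y,y')\,y.\tag{9}$$

We claim that the $\mathfrak g_0$-module $N=\{m\in\mathfrak g_1:\omega(m,\mathfrak g_2)=0\}$ is zero.

Let $m\in N$. By (9), $T(y,y,m)m=0$, so $\chi T(y,y,m)=0$ by (7). By (8), $T(y,y',m)$ is symmetric in $y,y'$. Therefore $\chi T(\mathfrak g_1,\mathfrak g_1,N)=0$. Since the values of $T$ span $J\ni1$, we get $[\mathfrak g_1,N]\ne\mathfrak g_2$. By irreducibility, $[\mathfrak g_1,N]=0$. The ideal generated by $N$ then has no component of degree 2, so $N=0$.

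### Step 5. $J$ is commutative and $\mathfrak g_1$ has rank one

Let $\mathfrak a$ be the ideal of $A$ generated by all commutators. By (A)–(C), $\mathfrak a\cap J$ is a $\mathfrak g_0$-submodule of $J$. It lies in $\ker\chi$, so it is zero by irreducibility.

For $a=\hat x_1$ and $b=\hat x_2$ in $J$, put $d=[[x_1,z_0],[x_2,z_0]]$. By (A), $d$ acts on $\mathfrak g_1$ as $[a,b]$, and on $J$ by
$$c\mapsto[[a,b],c]\in\mathfrak a\cap J=0.$$
So $d$ kills $\mathfrak g_2$, and by (B) it kills $\mathfrak g_{-2}$. Equivariance of $\omega$ gives $[a,b]\mathfrak g_1\subseteq N=0$. Since $J$ is closed under $ab+ba$, it is a commutative associative algebra.

There is $y_0\in\mathfrak g_1$ such that the linear form $y\mapsto\chi T(y_0,y_0,y)$ is nonzero. Otherwise $\chi T$ would be alternating, and (8) would give $3\chi T=0$, which is false. By (7) and (9), every $y$ outside the kernel of this form lies in $Jy_0$. Such elements span $\mathfrak g_1$, so $\mathfrak g_1=Jy_0$. As $J$ is commutative and acts faithfully, $a\mapsto ay_0$ is a bijection $J\to\mathfrak g_1$.

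### Step 6. The contradiction

For $a,b\in J$, let $\langle a,b\rangle\in J$ correspond to $[ay_0,by_0]\in\mathfrak g_2$. Put $a'=\langle a,1\rangle$. By (A),
$$2c\langle a,b\rangle=\langle ca,b\rangle+\langle a,cb\rangle .$$
Taking $b=1$ gives $\langle a,c\rangle=2ca'-(ca)'$. Skew-symmetry then shows that $a\mapsto a'$ is a derivation, and that
$$\langle a,c\rangle=a'c-ac'.$$
Since $\mathfrak g_2=[\mathfrak g_1,\mathfrak g_1]$, the elements $a'$ generate the unit ideal of $J$.

Put $w_0=[z_0,y_0]$ and $d_c=[cy_0,w_0]$. If $\hat x=a$, then $[x,w_0]=ay_0$, so $[d_c,x]=[ay_0,cy_0]$. Thus $d_c$ acts on $J$ by $a\mapsto a'c-ac'$. By (A)–(C), $[D_c,a]=ca'$ as operators on $\mathfrak g_1$. So for some $q\in J$, depending on $c$,
$$[d_c,ay_0]=(ca'+qa)y_0\qquad(a\in J).$$
Applying the derivation $D_c$ to $[ay_0,y_0]$ gives
$$a''c-a'c'=\langle ca'+qa,1\rangle+\langle a,q\rangle=ca''+c'a'+2qa'.$$
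Hence $(q+c')a'=0$ for all $a$, so $q=-c'$. This means $[d_c,ay_0]=\langle a,c\rangle y_0$.

Finally, the Jacobi identity gives
$$[d_1,ay_0]-[d_a,y_0]=[[y_0,ay_0],w_0].$$
The left side is $2a'y_0$ and the right side is $-a'y_0$. So $3a'=0$, and hence $a'=0$, for all $a$. This is impossible, since the $a'$ generate the unit ideal. ∎

## 6. Proofs of the positive results

**Proof of Theorem 2.** Degrees of absolute value at least 2 are covered by Lemma 7(3). For $y\in\mathfrak g_{\pm1}$ and $a,b\in\mathfrak g$, put
$$B_m=\sum_{i+j=m,\ \ 0\le i,j<p}\frac{[Y^ia,Y^jb]}{i!\,j!}.$$
For $m<p$, Leibniz's rule gives $B_m=Y^m[a,b]/m!$. By Wilson's theorem and Proposition 6, $B_p=-\operatorname{Sq}(y)(a,b)=0$. Since $Y^p=0$, we have $YB_m=(m+1)B_{m+1}$. Hence $B_m=0$ for $p\le m\le2p-2$. So the truncated exponential preserves brackets. It is unipotent, and therefore bijective. ∎

**Proof of Corollary 3.** In a 5-graded Lie algebra, $\mathfrak g_1\oplus\mathfrak g_{-1}$ is the whole odd part, so the subalgebra it generates is an ideal. If this ideal is nonzero, Theorem 2 applies. If it is zero, only degrees $\pm2$ matter, and the proof of Lemma 7(3) applies. ∎

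**Proof of Theorem 1(a).** The Peirce theorem follows from Lemma 4 and Proposition 5.

For the examples, let $\mathfrak s=\mathfrak{sl}_2^{\,n}$, with $\deg e_r=1$, $\deg f_r=-1$, $\tau e_r=f_r/2$ and $\tau f_r=2e_r$. Let $M$ be a graded $\mathfrak s$-module with degrees in $[-l,l]$. Let $M^\tau$ be its twist by $\tau$, with the grading reversed. Form the semidirect product with an abelian ideal
$$\mathfrak g=\mathfrak s\ltimes(M\oplus M^\tau),\tag{10}$$
and let $\tau$ exchange $M$ and $M^\tau$. This gives a system with orthogonal tripotents $e_1,\dots,e_n$.

Given a label $(\mathbf i,\mathbf j)$ from (P1), take for $M$ the outer tensor product of the standard modules of highest weights $i_r+j_r$. Place its highest vector in degree $1+|\mathbf j|\le l$. Its lowest degree is then $1-|\mathbf i|\ge-l$, and $U^{\mathbf i,\mathbf j}\ne0$. The direct sum of these modules realizes all labels at once. ∎

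**Proof of Theorem 1(b).** Let $U$ be simple and let $e\ne0$ be a tripotent. Replace $\mathfrak g$ by the subalgebra generated by $\mathfrak g_{\pm1}$. Then factor out the largest graded ideal with zero components in degrees $\pm1$. Neither step changes $U$.

Now every nonzero $\tau$-stable graded ideal meets $U$ in a nonzero ideal of $U$, and so equals $\mathfrak g$. In particular, $e$ and $\tau e$ generate $\mathfrak g$ as an ideal. Zorn's lemma therefore gives a maximal proper graded ideal $I$, and $I\cap\tau I=0$. So $\mathfrak g$ embeds in $\mathfrak g/I\times\mathfrak g/\tau I$. Both factors are graded-simple, and Proposition 6 gives $\operatorname{Sq}(e)=\operatorname{Sq}(f)=0$ on $\mathfrak g$.

We have $Fe=-h$, $F^2e=-2f$, $F^3e=0$ and $\frac1p\binom p2=l$. Therefore
$$0=\operatorname{Sq}(f)(e,x)=-(H+2l)F^{2l}x=-F^{2l}(H-2l)x.$$
In the same way, $0=\operatorname{Sq}(e)(f,x)=E^{2l}(H+2l)x$. These identities give $(*)$, and Proposition 5 applies. ∎

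**Proof of Theorem 1(d).** The operators $L$ and $R$ commute. Put $\rho_a=R-aL-a(a-1)/2$. We use the standard $\mathfrak{sl}_2$ identities
$$F^sE^s=\prod_{a=1}^{s}\big(EF-aH-a(a-1)\big),\qquad E^sF^s=\prod_{a=1-s}^{0}\big(EF-aH-a(a-1)\big).$$
We have $E^lU=F^{l+2}U=0$, and $\rho_{-l-1}=\rho_l$ in characteristic $2l+1$. So $U$, as a module over the polynomial ring $k[L,R]$, is killed by $\rho_l\mathcal I$, where
$$\mathcal I=\Big(\prod_{a=-l}^0\rho_a,\ \prod_{a=1}^{l-1}\rho_a\Big).$$
The lines $\rho_a=0$ for $-l\le a\le l$ have distinct slopes. No three of them are concurrent, because $\rho_a$ is quadratic in $a$. Hence $\mathcal I$ is the intersection of the distinct maximal ideals $(\rho_{-i},\rho_{j+1})$, for $0\le i\le l$ and $0\le j\le l-2$, and none of these contains $\rho_l$.

The point $\rho_{-i}=\rho_{j+1}=0$ is $(L,R)=\big(\frac{i-j}2,\frac{i(j+1)}2\big)$. The Chinese remainder theorem completes the proof. ∎

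## 7. Sharpness: proof of Theorem 1(c)

Sufficiency follows from (a) and (b). The Peirce theorem implies that $L$ and $R$ are diagonalizable with eigenvalues in $\mathbb F_p$. Each example below violates this.

**Arbitrary systems, $p\le2l+1$.** For $\lambda\in k$, take the baby Verma module with basis $v_0,\dots,v_{p-1}$ and
$$Hv_s=(\lambda-2s)v_s,\qquad Fv_s=v_{s+1},\qquad Ev_s=s(\lambda-s+1)v_{s-1},$$
where $v_{-1}=v_p=0$. Give $v_s$ the degree $(p-1)/2-s$, which lies in $[-l,l]$. If $\lambda\notin\mathbb F_p$, then $L$ has an eigenvalue outside $\mathbb F_p$ in the system given by (10). For $p=5$ and $l=2$, this is a three-dimensional Kantor triple system.

**Simple systems, $5\le p<2l+1$.** Put $m=(p+1)/2$, so that $3\le m\le l$. Let $\mathfrak g=\mathfrak{sl}_{m+1}$, with Chevalley generators $x_i,y_i$ of degrees $1,-1$ and Cartan matrix $(a_{ij})$. The integers $\kappa_i=i(m+1-i)$, for $1\le i\le m$, are nonzero in $k$. Define $\tau$ by $\tau x_i=\kappa_iy_i/2$ and $\tau y_i=2x_i/\kappa_i$.

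Then $(x_ix_ix_j)=\frac12\kappa_ia_{ij}x_j$. The columns of the Cartan matrix are distinct modulo $p$, so a nonzero ideal of $U$ contains some $x_i$. It then contains the neighbours of $x_i$, and hence all of $U$. So $U$ is simple.

The element $e=\sum x_i$ is a tripotent, and its triple is the principal $\mathfrak{sl}_2$-triple. We have
$$2Rx_i=\kappa_i(2x_i-x_{i-1}-x_{i+1}),\qquad x_0=x_{m+1}=0.$$
Over $\mathbb Q$, the algebra $\mathfrak{sl}_{m+1}$ is the sum of the modules of highest weights $2,4,\dots,2m$ for this triple. So this integral matrix has characteristic polynomial $\prod_{j=1}^m(t-j(j+1))$.

The roots for $j=m$ and $j=m-2$ differ by $2p$, so they coincide in $k$. But a tridiagonal matrix whose entries next to the diagonal are all nonzero has only one-dimensional eigenspaces. Hence $R$ is not diagonalizable.

**Simple systems, $p=3$.** Choose $s\in k\setminus\mathbb F_3$. Let $U$ have basis $u_a$, for $a\in\mathbb F_3s$, and product
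$$(u_au_bu_c)=(1+a-b+c)\,u_{a-b+c}.$$
The product is symmetric in its outer arguments. The operator $\Lambda_{a-b}=(u_au_b\,\cdot\,)$ depends only on $a-b$, and $[\Lambda_\mu,\Lambda_\nu]=(\nu-\mu)\Lambda_{\mu+\nu}$. With $\mu=a-b$ and $\nu=c-d$, the Jordan triple identity requires
$$[\Lambda_\mu,\Lambda_\nu]=\big((1+\mu+c)-(1-\mu+d)\big)\Lambda_{\mu+\nu}=(\nu+2\mu)\Lambda_{\mu+\nu}.$$
This holds in characteristic 3. By the Tits–Kantor–Koecher construction, $U$ has order 1, and so it has order at most $l$ for every $l$.

The element $u_0$ is a tripotent, with $Lu_c=(1+c)u_c$. These eigenvalues are distinct, so a nonzero ideal contains a basis vector. All the coefficients $1+a-b+c$ are nonzero, so $U$ is simple. The eigenvalue $1+s$ is not in $\mathbb F_3$. ∎
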